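\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\dP}{\check{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\KR}{K_{\mathbb R}}

\begin{document}

\title{A plane octic with fifteen real cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a real plane curve of degree eight with fifteen real cusps.
This is the largest possible number, and it settles the first open case of the
problem of the maximal number of real cusps on a plane curve of given degree.
The octic belongs to a series of irreducible curves of degree $4m$ whose
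singularities are $(9m^2-3m)/2$ real ordinary cusps.
These raise the asymptotic lower bound for real cusps in degree $d$ from
$d^2/4$ to $9d^2/32$.
The curves are preimages of a three-cuspidal quartic under maps of the plane
induced by isogenies of real cubics.
\end{abstract}

\maketitle

\section*{Introduction}

In 1931, Zariski~\cite{Za31a,Za31b} proved that a plane curve of degree eight
cannot have sixteen cusps, although the Pl\"ucker formulas allow this.
Write $K(d)$ for the maximal number of singular points of a complex plane curve
of degree $d$, all of whose singularities are ordinary cusps.
Write $\KR(d)$ for the same maximum when the curve and all of its cusps are
required to be real.
For $d=3,\dotsc,8$, the values of $K(d)$ are $1,3,5,9,10,15$, and
$\KR(d)=K(d)$ for $d\leq 5$.
Reality is a genuine restriction from degree six on: Itenberg and
Shustin~\cite{IS96} showed that $\KR(6)=7$.
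They also showed that $\KR(7)=10$ and constructed an octic with fourteen real
cusps, which left open whether $\KR(8)$ is $14$ or $15$.
The survey of Greuel and Shustin~\cite{GS20} describes this problem and its
history.

We prove that $\KR(8)=15$.
More generally, we show that
\[
   \KR(4m)\ \geq\ \frac{9m^2-3m}{2}\qquad\mbox{for every } m\geq 1\,.
\]

For large degrees, this should be compared with a count of parameters.
Curves of degree $d$ depend on $d(d+3)/2$ parameters and a cusp imposes two
conditions, so one expects at most about $d^2/4$ cusps.
Shustin's patchworking of singular curves~\cite{Sh93} attains this order with
real cusps, giving $\KR(d)\geq\lfloor(d^2-3d+4)/4\rfloor$ (see~\cite{GS20}).
We know of no published construction of real cusps with a leading coefficient
greater than $1/4$.
Our curves give
\[
   \limsup_{d\to\infty}\frac{\KR(d)}{d^2}\ \geq\ \frac{9}{32}\,.
\]

Over the complex numbers, the count of parameters has long been exceeded.
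Hirano~\cite{Hi92} obtained the coefficient $9/32$.
This was raised to $283/960$ by Kulikov~\cite{Ku03} and to $2567/8640$ by
Calabri, Paccagnan, and Stagnaro~\cite{CPS14}.
Langer~\cite{La03} proved the upper bound $(125+\sqrt{73})/432\approx 0.309$.
We do not improve these complex bounds, and we do not determine the exact
asymptotics of $\KR(d)$.

As in Hirano's work, we pull a cuspidal curve back along a finite map
$\PP^2\to\PP^2$, and new cusps appear over the points where the curve has
suitable contact with the branch locus.
Hirano's maps raise the coordinates to a power.
A real point has at most four real preimages under such a map, so few of the
resulting cusps are real.
We use instead the maps of the dual plane that come from the group law on a
plane cubic.
Such maps are known in complex dynamics, for example from the work of Dabija
and Jonsson~\cite{DJ10}, and the quotient of an abelian surface behind them is
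among those classified by Kaneko, Tokunaga, and Yoshida~\cite{KTY82}.
They are elliptic analogs of the folding polynomials, which were used by
Chmutov~\cite{Ch92} to construct surfaces with many nodes, and by Breske, Labs,
and van Straten~\cite{BLS08} to make those nodes real.
Our contribution is an explicit pair of real cubics for which the fibres over
all the old cusps and over all the points of contact are entirely real.

Section~1 describes these maps, their ramification, and their real fibres.
In Section~2, we find the singularities of the preimage of a cuspidal curve.
Section~3 gives the pair of cubics and the resulting series of curves.
Section~4 treats octics and ends with some questions.

\section{Maps of the plane induced by isogenies}

\subsection{Notations and conventions}
A \emph{cusp} is always an ordinary cusp, that is, a singular point with
equation $v^2=u^3$ in suitable local analytic coordinates.
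A plane curve whose only singularities are cusps is irreducible, because two
components would meet in a point with at least two branches.
We identify a point of the dual plane $\dP^2$ with the corresponding line in
$\PP^2$, and write $\check{X}\subset\dP^2$ for the dual of a curve
$X\subset\PP^2$.

Let $E\subset\PP^2$ be a smooth real cubic.
We take a real flex as the origin of its group law, so that three points are
cut out by a line exactly when their sum is zero.
Thus $\dP^2$ is the space of unordered triples $\{p,q,r\}$ of points of $E$,
with repetitions allowed, such that $p+q+r=0$.
Equivalently, it is the quotient of the abelian surface
\[
   A_E\ :=\ \{(p,q,r)\in E^3\mid p+q+r=0\}
\]
by the symmetric group $S_3$.
The branch curve of $A_E\to\dP^2$ is the sextic $\check{E}$, which consists of
the triples $\{p,p,-2p\}$.
Its only singular points are the nine flex tangents of $E$.

\subsection{Isogenies with real fibres}

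\begin{lem}\label{L:isogeny}
 For every $m\geq1$, there are a smooth real cubic $E'$ and a real isogeny
 $\varphi\colon E'\to E$ of degree $m$ such that every preimage of a real point
 is real.
\end{lem}

\begin{proof}
 Write $E=\CC/\Lambda$, where $\overline{\Lambda}=\Lambda$ and the real
 structure is induced by complex conjugation.
 The group $\Lambda\cap i\RR$ is generated by a primitive vector $\omega_2$ of
 $\Lambda$.
 Complete it to a basis $\omega_1,\omega_2$ and set
 $\Lambda':=\ZZ m\omega_1+\ZZ\omega_2$.
 For any $z\in\CC$, the difference $z-\overline{z}$ is purely imaginary, so
 \begin{equation}\label{E:lattice}
    z-\overline{z}\in\Lambda\quad\Longrightarrow\quad
    z-\overline{z}\in\Lambda'\,.
 \end{equation}
 Taking $z\in\Lambda'$ shows that $\Lambda'$ is invariant under conjugation.
 Hence $E':=\CC/\Lambda'$ is a real elliptic curve, which we embed in $\PP^2$
 by its Weierstrass equation.
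 The projection $\varphi\colon E'\to E$ has degree $m$,
 and~\eqref{E:lattice} says that the preimages of real points are real.
\end{proof}

Fix such an isogeny.
It induces an unramified $S_3$-equivariant covering $A_{E'}\to A_E$ of degree
$m^2$.
Passing to quotients gives a finite real morphism
\begin{equation}\label{E:Phi}
   \Phi_m\ \colon\ \dP^2\ \longrightarrow\ \dP^2\,,\qquad
   \{p',q',r'\}\ \longmapsto\ \{\varphi(p'),\varphi(q'),\varphi(r')\}\,.
\end{equation}
Its topological degree is $m^2$, so it is given by three real forms of degree
$m$ with no common zero.
We say that $\Phi_m$ has a \emph{fold} at a point if it takes the form
$(u,v)\mapsto(u,w)=(u,v^2)$ in local coordinates centered at that point and its
image, where $w=0$ is the local equation of $\check{E}$.

\begin{lem}\label{L:fibres}
 Let $\ell\in\dP^2$ be a line which is not a flex tangent of $E$.
 \begin{enumerate}
  \item If $\ell\notin\check{E}$, then $\ell$ has $m^2$ preimages, and $\Phi_m$
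        is a local isomorphism at each of them.
  \item If $\ell\in\check{E}$, then $\Phi_m^{-1}(\ell)$ consists of $m$ points
        where $\Phi_m$ is a local isomorphism and $\binom{m}{2}$ points where
        it has a fold.
  \item If all points of $\ell\cap E$ are real, then all points of
        $\Phi_m^{-1}(\ell)$ are real.
 \end{enumerate}
\end{lem}

\begin{proof}
 Let $P'\in A_{E'}$ have image $P\in A_E$, and let $G'\subset G\subset S_3$ be
 the stabilizers of these two points.
 The covering identifies a neighborhood of $P'$ with a $G$-invariant
 neighborhood $U$ of $P$, compatibly with the action of $G'$.
 Near the image of $P'$, the map $\Phi_m$ is therefore the projection
 $U/G'\to U/G$.

 Suppose that $\ell=\{p,q,r\}$ with $p,q,r$ distinct.
 Its preimages are the triples $\{p',q',-p'-q'\}$ with $\varphi(p')=p$ and
 $\varphi(q')=q$.
 There are $m^2$ of these, and $G$ is trivial.
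 This proves (1).

 Suppose that $\ell=\{p,p,r\}$ with $r\neq p$.
 Then $G$ is generated by a transposition, which acts on $U$ as a reflection
 $(u,v)\mapsto(u,-v)$.
 The functions $u$ and $w=v^2$ are coordinates on $U/G$, in which $\check{E}$
 is given by $w=0$.
 The preimages of $\ell$ correspond to unordered pairs $p',q'$ of points of
 $\varphi^{-1}(p)$.
 For the $m$ pairs with $p'=q'$, we have $G'=G$, which gives a local
 isomorphism.
 For the other $\binom{m}{2}$ pairs, $G'$ is trivial, which gives a fold.
 This proves (2).

 Under the hypothesis of (3), Lemma~\ref{L:isogeny} shows that any preimage of
 $\ell$ is a triple of real points of $E'$, and so it is a real line.
\end{proof}

\section{Preimages of cuspidal curves}

Let $C\subset\dP^2$ be a real curve whose only singularities are cusps.
We say that $C$ is \emph{adapted to $E$ with $\tau$ contacts} if the following
conditions hold.
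\begin{itemize}
 \item[(i)] Each cusp of $C$ is a line meeting $E$ in three distinct real
            points.
 \item[(ii)] No flex tangent of $E$ is a point of $C$.
 \item[(iii)] The curves $C$ and $\check{E}$ meet transversally, except at
            $\tau$ points where their intersection multiplicity is $3$.
            Each of these $\tau$ points is the tangent line to $E$ at a real
            point.
\end{itemize}
By (i) and (ii), both $C$ and $\check{E}$ are smooth wherever they meet.

\begin{prop}\label{P:pullback}
 Suppose that $C$ has degree $n$, has $\kappa$ cusps, and is adapted to $E$
 with $\tau$ contacts.
 Then $\Phi_m^{-1}(C)$ is an irreducible real curve of degree $nm$ whose
 singularities are exactly
 \[
     \kappa\, m^2\ +\ \tau\binom{m}{2}
 \]
 cusps, all of them real.
\end{prop}

\begin{proof}
 Let $C_m$ be the divisor defined by composing the equation of $C$ with
 $\Phi_m$.
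 It is real and has degree $nm$.
 We examine it over each point $\ell\in C$.
 By (ii), Lemma~\ref{L:fibres} applies to all of these points.

 If $\ell\notin\check{E}$, then the germ of $C_m$ at each of the $m^2$
 preimages of $\ell$ is isomorphic to the germ of $C$ at $\ell$.
 This gives $\kappa m^2$ cusps, which are real by (i) and
 Lemma~\ref{L:fibres}(3), and no other singular points.

 Now let $\ell\in C\cap\check{E}$.
 Since $C$ is smooth at $\ell$, we need only consider the folds over $\ell$.
 If $C$ is transverse to $\check{E}$, then it has a local equation $u=h(w)$,
 and $C_m$ is the smooth curve $u=h(v^2)$.
 If the intersection multiplicity is $3$, then $C$ has a local equation
 $w=u^3h(u)$ with $h(0)\neq0$, and $C_m$ is given by
 \[
     v^2\ =\ u^3h(u)\,.
 \]
 This is a cusp.
 We obtain $\tau\binom{m}{2}$ cusps in this way, and they are real by (iii) and
 Lemma~\ref{L:fibres}(3).

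 Thus $C_m$ has only isolated singularities, so it is reduced.
 As they are all cusps, it is irreducible.
\end{proof}

\section{Curves with many real cusps}

\begin{thm}\label{T:main}
 For every $m\geq1$, there is an irreducible real plane curve of degree $4m$
 whose singularities are exactly $(9m^2-3m)/2$ cusps, all of them real.
\end{thm}

By Proposition~\ref{P:pullback}, it suffices to find a three-cuspidal quartic
that is adapted to some cubic with three contacts.
Such a quartic is the dual of a nodal cubic.
We give the two cubics in Section~\ref{S:cubics} and prove the theorem in
Section~\ref{S:proof}.

\subsection{Two real cubics}\label{S:cubics}
Set $P:=x^2y+y^2z+z^2x$ and $Q:=xy^2+yz^2+zx^2$, and define
\begin{align*}
   N\ &\colon\quad 27xyz\ =\ (x+y+z)^3\,,\\
   E\ &\colon\quad F\ :=\ 2P+Q+18xyz\ =\ 0\,.
\end{align*}
Both curves are invariant under cyclic permutations of $x,y,z$.
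To diagonalize this action, let $\omega$ be a primitive cube root of unity and
put
\[
   a:=x+y+z\,,\qquad b:=x+\omega y+\omega^2z\,,\qquad
   c:=x+\omega^2y+\omega z\,.
\]
Then
\begin{gather*}
   9P=a^3+\omega^2b^3+\omega c^3\,,\qquad
   9Q=a^3+\omega b^3+\omega^2c^3\,,\\
   27xyz=a^3+b^3+c^3-3abc\,.
\end{gather*}
In these coordinates, our curves become
\begin{equation}\label{E:Hesse}
   N\ \colon\ b^3+c^3=3abc\,,\qquad\quad
   E\ \colon\ 9a^3+\beta b^3+\gamma c^3=18abc\,,
\end{equation}
where $\beta:=5+\omega^2$ and $\gamma:=5+\omega=\overline{\beta}$.
Note that $\beta+\gamma=9$ and $\beta\gamma=21$.

Thus $N$ is an irreducible cubic with a node at $b=c=0$, which is the point
$[x,y,z]=[1,1,1]$.
A nodal cubic has three flexes.
Those of $N$ lie on the line $x+y+z=0$, and their tangents are the lines $x=0$,
$y=0$, and $z=0$.

A cubic $\alpha a^3+\beta b^3+\gamma c^3=3\mu abc$ with
$\alpha\beta\gamma\neq0$ is brought to Hesse normal form by scaling the
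coordinates.
If $\alpha\beta\gamma=\mu^3$, it is a triangle.
Otherwise it is smooth, and its flexes are its nine points with $abc=0$.
Since $9\cdot21\neq6^3$, the cubic $E$ is smooth.

\begin{lem}\label{L:cubics}
 The cubics $N$ and $E$ have the following properties.
 \begin{enumerate}
  \item Each flex tangent of $N$ meets $E$ in three distinct real points.
  \item No flex tangent of $E$ is a point of $\check{N}$.
  \item The intersection $N\cap E$ consists of three real points
        $n_1,n_2,n_3$, each of multiplicity $3$.
        They are smooth points of $N$ and are not flexes of $N$.
 \end{enumerate}
\end{lem}

\begin{proof}
 (1) We have $F(0,y,z)=yz(2y+z)$.
 The other two lines are handled by the cyclic symmetry.
 \smallskip

 (2) The cubic $N$ is parameterized by $[a,b,c]=[1+t^3,\,3t,\,3t^2]$.
 The line $Aa+Bb+Cc=0$ is a point of $\check{N}$ exactly when the discriminant
 of $At^3+3Ct^2+3Bt+A$ vanishes.
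 Up to a constant factor, this discriminant is
 \[
    \Delta\ :=\ A^4-6A^2BC+4A(B^3+C^3)-3B^2C^2\,.
 \]
 By~\eqref{E:Hesse}, the tangent to $E$ at $[a,b,c]$ has coefficients
 \[
    (A,B,C)\ =\ (9a^2-6bc,\ \beta b^2-6ac,\ \gamma c^2-6ab)\,.
 \]

 At a flex with $a=0$, we have $\beta b^3=-\gamma c^3\neq0$ and
 $(A,B,C)=(-6bc,\beta b^2,\gamma c^2)$.
 Hence
 \[
   \frac{\Delta}{b^4c^4}\ =\
    1296-216\,\beta\gamma+24\,\beta\gamma(\beta+\gamma)-3(\beta\gamma)^2
    \ =\ -27\,.
 \]
 At a flex with $b=0$, we have $\gamma c^3=-9a^3\neq0$ and
 $(A,B,C)=(9a^2,-6ac,\gamma c^2)$.
 Using $1/\gamma=\beta/21$, we find
 \[
   \frac{\Delta}{a^8}\ =\
    6561-26244+4\left(\frac{5832}{7}\,\beta+729\,\gamma\right)-8748\,.
 \]
 Here $\beta$ and $\gamma$ are non-real conjugates with different real
 coefficients, so this number is not real, and in particular it is not zero.
 The flexes with $c=0$ are the complex conjugates of those with $b=0$.
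 As $N$ is real, their tangents do not lie on $\check{N}$ either.
 \smallskip

 (3) When $u+v+w=0$, we have $u^3+v^3+w^3=3uvw$.
 Thus
 \[
    (x,y,z)\ =\ (u^3,v^3,w^3)\,,\qquad u+v+w=0\,,
 \]
 is a real parameterization of $N$.
 It is birational, as it is given by cubic forms with no common zero.
 Put $\sigma:=uvw$, so that $x+y+z=3\sigma$ and $xyz=\sigma^3$.
 Expanding the cube gives
 \begin{align*}
   (u^2v+v^2w+w^2u)^3
     \ &=\ P+3\sigma(xy+yz+zx)+3\sigma^2(x+y+z)+6\sigma^3\\
       &=\ P+(x+y+z)(xy+yz+zx)+15xyz\\
       &=\ 2P+Q+18xyz\,.
 \end{align*}
 Substituting $w=-u-v$, we see that $F$ restricts on $N$ to
 \[
     (u^3+3u^2v-v^3)^3\,.
 \]
 The polynomial $t^3+3t^2-1$ takes the values $-1,1,-1,3$ at $t=-3,-1,0,1$, so
 it has three distinct real roots.
 In terms of $t=u/v$, the flexes of $N$ are at $t=0,-1,\infty$, and the two
 branches at its node are at $t=\omega,\omega^2$.
 None of these is a root.
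\end{proof}

\begin{rem}
 There is a geometric description of this pair.
 The pencil spanned by $N$ and $E$ contains the cubic
 $9a^3+(\beta-3)b^3+(\gamma-3)c^3=9abc$, which is a triangle because
 $(\beta-3)(\gamma-3)=3$.
 Its sides meet $N$ only at $n_1,n_2,n_3$, and each contains at least two of
 these points, as they are not flexes.
 So the $n_i$ are the vertices of the triangle, and each side is tangent to $N$
 at a vertex.
 Thus $E$ is a smoothing of a real triangle that is both inscribed in and
 circumscribed about $N$.
\end{rem}

\subsection{The series of curves}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 The dual $\check{N}$ of the nodal cubic $N$ is a real quartic whose only
 singularities are three cusps, the flex tangents of $N$.
 We show that $\check{N}$ is adapted to $E$ with three contacts.
 Conditions (i) and (ii) are parts (1) and (2) of Lemma~\ref{L:cubics}.

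 For (iii), let $\ell\in\check{N}\cap\check{E}$ be tangent to $N$ at $n$ and to
 $E$ at $p$.
 Both dual curves are smooth at $\ell$.
 By biduality, their tangent lines at $\ell$ are the pencils of lines through
 $n$ and through $p$.
 So they are transverse unless $n=p$, in which case this point is one of
 $n_1,n_2,n_3$.

 At $n_i$, choose affine coordinates in which $N$ and $E$ are the graphs of
 functions $f$ and $g$ vanishing at the origin together with their first
 derivatives.
 By Lemma~\ref{L:cubics}(3), we have
 \[
    f''(0)\ =\ g''(0)\ \neq\ 0\qquad\mbox{and}\qquad f'''(0)\ \neq\ g'''(0)\,.
 \]
 Near the common tangent, the dual curves are the graphs of the Legendre
 transforms $f^*$ and $g^*$.
 We have
 \[
    f^*(s)\ =\ \frac{s^2}{2f''(0)}\ -\ \frac{f'''(0)\,s^3}{6f''(0)^3}
               \ +\ O(s^4)\,,
 \]
 and similarly for $g^*$.
 Thus $f^*-g^*$ vanishes to order exactly $3$, which is the intersection
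 multiplicity of $\check{N}$ and $\check{E}$ at this point.
 The tangents at the real points $n_1,n_2,n_3$ are distinct, since a smooth
 cubic has no bitangent.
 This proves (iii) with $\tau=3$.

 By Proposition~\ref{P:pullback}, the curve $\Phi_m^{-1}(\check{N})$ has degree
 $4m$, and its singularities are
 \[
     3m^2+3\binom{m}{2}\ =\ \frac{9m^2-3m}{2}
 \]
 real cusps.
\end{proof}

\begin{cor}\label{C:asymptotic}
 If $d$ is divisible by $4$, then
 \[
     \KR(d)\ \geq\ \frac{9}{32}\,d^2-\frac{3}{8}\,d\,.
 \]
 In every degree $d$, there is a real curve with $\frac{9}{32}d^2-O(d)$ real
 cusps whose other singularities are ordinary nodes.
\end{cor}

\begin{proof}
 The first statement is Theorem~\ref{T:main}.
 For the second, take $m=\lfloor d/4\rfloor$ and add $d-4m$ general real lines
 to the curve of that theorem.
\end{proof}

\begin{rem}
 The expected dimension of the family of curves of degree $d$ with $\kappa$
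 cusps is $d(d+3)/2-2\kappa$.
 For the curves of Theorem~\ref{T:main}, it equals $m(9-m)$.
 Thus for $m\geq10$, the real cusps alone impose more conditions than there are
 parameters, and the excess grows quadratically with the degree.
\end{rem}

\section{Curves of low degree}

\subsection{Octics}

\begin{thm}\label{T:octic}
 We have $\KR(8)=15$.
 More precisely, there is a real plane octic whose singularities are exactly
 $\kappa$ cusps, all of them real, if and only if $0\leq\kappa\leq15$.
\end{thm}

\begin{proof}
 The upper bound is due to Zariski~\cite{Za31a,Za31b}.
 By his theorem, the cusps of an irreducible curve of degree $d$ with only
 nodes and cusps impose independent linear conditions on forms of degree
 $d-3-j$, whenever $0\leq 6j<d$.
 For $d=8$ and $j=1$, these are the quartic forms, which make up a vector space
 of dimension $15$.
 Hence $\kappa\leq15$.

 Theorem~\ref{T:main} with $m=2$ gives a real octic with $15$ real cusps, and
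 so $\KR(8)=15$.

 For the smaller values, we use the classical criterion for independent
 deformation of singularities (see~\cite{GLS18}).
 If an irreducible curve of degree $d$ has only nodes and fewer than $3d$
 cusps, then the family of all curves of degree $d$ maps submersively to the
 product of the bases of the miniversal deformations of its singular points.
 When the curve and its singular points are real, this map may be taken to be
 real, and it is then a submersion on real points.
 As $15<24$, we may smooth any subset of the cusps of our octic by a real
 deformation that keeps the others.
\end{proof}

Twelve cusps of the extremal octic lie over the three cusps of $\check{N}$.
The other three are the folds of $\Phi_2$ over the tangents at $n_1,n_2,n_3$.

\subsection{Higher degrees}
Table~\ref{table:one} compares Theorem~\ref{T:main} with the general
patchworking bound recalled in the Introduction.

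\begin{table}[htb]
\begin{tabular}{|c||c|c|c|c|c|}\hline
 $d$                            & 8  & 12 & 16 & 20  & 40  \\\hline\hline
 $\lfloor(d^2-3d+4)/4\rfloor$   & 11 & 28 & 53 & 86  & 371 \\\hline
 Theorem~\ref{T:main}           & 15 & 36 & 66 & 105 & 435 \\\hline
\end{tabular}\medskip
\caption{Lower bounds for $\KR(d)$.}\label{table:one}
\end{table}

Theorem~\ref{T:octic} and the results of~\cite{IS96} show that $6$ is the only
degree $d\leq8$ for which $\KR(d)<K(d)$.

\begin{ques}
 Is $\KR(d)<K(d)$ for infinitely many $d$?
 Do $\KR(d)/d^2$ and $K(d)/d^2$ have the same upper limit?
\end{ques}

By Proposition~\ref{P:pullback}, any adapted curve of degree $n$ with $\kappa$
cusps and $\tau$ contacts gives the asymptotic lower bound
$(2\kappa+\tau)/(2n^2)$.
A three-cuspidal quartic cannot have a fourth contact, as its dual cubic meets
$E$ in only nine points, counted with multiplicity.

\begin{ques}
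 Is there an adapted curve with $(2\kappa+\tau)/(2n^2)>9/32$?
 For example, an adapted sextic with seven cusps and seven contacts would give
 the coefficient $7/24$.
\end{ques}

\begin{thebibliography}{99}

\bibitem{BLS08}
S.~Breske, O.~Labs, and D.~van Straten,
\emph{Real line arrangements and surfaces with many real nodes},
Geometric Modeling and Algebraic Geometry, Springer, 2008, pp.~47--54.

\bibitem{CPS14}
A.~Calabri, D.~Paccagnan, and E.~Stagnaro,
\emph{Plane algebraic curves with many cusps}, with an appendix by E.~Shustin,
Ann. Mat. Pura Appl. (4) \textbf{193} (2014), 909--921.

\bibitem{Ch92}
S.~V. Chmutov,
\emph{Examples of projective surfaces with many singularities},
J. Algebraic Geom. \textbf{1} (1992), 191--196.

\bibitem{DJ10}
M.~Dabija and M.~Jonsson,
\emph{Algebraic webs invariant under endomorphisms},
Publ. Mat. \textbf{54} (2010), 137--148.

\bibitem{GLS18}
G.-M. Greuel, C.~Lossen, and E.~Shustin,
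\emph{Singular algebraic curves},
Springer Monographs in Mathematics, Springer, 2018.

\bibitem{GS20}
G.-M. Greuel and E.~Shustin,
\emph{Plane algebraic curves with prescribed singularities},
arXiv:2008.02640.

\bibitem{Hi92}
A.~Hirano,
\emph{Construction of plane curves with cusps},
Saitama Math. J. \textbf{10} (1992), 21--24.

\bibitem{IS96}
I.~Itenberg and E.~Shustin,
\emph{Real algebraic curves with real cusps},
Amer. Math. Soc. Transl. Ser.~2 \textbf{173} (1996), 97--109.

\bibitem{KTY82}
J.~Kaneko, S.~Tokunaga, and M.~Yoshida,
\emph{Complex crystallographic groups II},
J. Math. Soc. Japan \textbf{34} (1982), 595--605.

\bibitem{Ku03}
Vik.~S. Kulikov,
\emph{Generalized Chisini's conjecture},
Proc. Steklov Inst. Math. \textbf{241} (2003), 110--119.

\bibitem{La03}
A.~Langer,
\emph{Logarithmic orbifold Euler numbers of surfaces with applications},
Proc. London Math. Soc. (3) \textbf{86} (2003), 358--396.

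\bibitem{Sh93}
E.~Shustin,
\emph{Real plane algebraic curves with prescribed singularities},
Topology \textbf{32} (1993), 845--856.

\bibitem{Za31a}
O.~Zariski,
\emph{On the non-existence of curves of order 8 with 16 cusps},
Amer. J. Math. \textbf{53} (1931), 309--318.

\bibitem{Za31b}
O.~Zariski,
\emph{On the irregularity of cyclic multiple planes},
Ann. of Math. (2) \textbf{32} (1931), 485--511.

\end{thebibliography}

\end{document}
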